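\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Entropy criteria for Poisson processes of trajectories and cosets\\ to be factors of i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}
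\maketitle

\begin{abstract}
The Poisson process of doubly infinite random walk trajectories on a transient transitive graph is a factor of i.i.d.\ \cite{BRR23}. We ask which other Poisson processes of infinite objects have this property, and give necessary and sufficient conditions in three settings. An ergodic trajectory law on a unimodular transitive graph yields a factor of i.i.d.\ under every stationary decoration if and only if its asymptotic entropy is positive. No Markov or mixing assumption is made, and for random interlacements this characterizes the failure of the Liouville property. For geodesics in a hyperbolic graph the same criterion holds without decorations. Finally, for every connected unimodular Lie group we determine the homogeneous spaces whose Poisson process is a factor of i.i.d. In particular, the ideal Poisson--Voronoi tessellation of a symmetric space of noncompact type is never a factor of i.i.d.
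\end{abstract}

\section{Introduction}

\subsection{Poisson processes of trajectories}

The random interlacement of \cite{S10,T09} is a Poisson point process (PPP) whose points are doubly infinite random walk trajectories. Other invariant Poisson processes with unbounded points include the processes of lines, hyperplanes and horoballs in hyperbolic space. The last of these generates the ideal Poisson--Voronoi tessellation. An unbounded point need not have a preferred location at which its presence could be decided, so it is unclear whether such a process can be built from i.i.d.\ data in a symmetric way. Borb\'enyi, R\'ath and Rokob \cite{BRR23} showed that the interlacement can. The purpose of this paper is to explain when this is possible and when it is not.

Let $G=(V,E)$ be an infinite, connected, locally finite graph with a fixed vertex $o$. Let $\Gamma$ be a closed, transitive, unimodular subgroup of $\mathrm{Aut}(G)$, for example a finitely generated group acting on its Cayley graph. Write $W$ for the space of nearest neighbour paths $w:\Z\to V$ that visit each vertex finitely often, and $W^*$ for its quotient by the time shift. A $\sigma$-finite measure $\nu$ on $W^*$ determines, and is determined by, the shift-invariant measure $Q$ on $W$ given by
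\begin{equation}\label{eq:Q}
\int f\,\dd Q=\int\sum_{w\in w^*}f(w)\,\nu(\dd w^*).
\end{equation}
We call $\nu$ a \emph{trajectory measure} if it is $\Gamma$-invariant and $u:=Q(w(0)=o)$ is positive and finite. Thus $u$ is the expected number of visits to $o$ in a PPP with intensity measure $\nu$. We call $\nu$ \emph{ergodic} if every $\Gamma$-invariant set is null or conull. Put
\[
p_n(x,y):=\frac1u Q\big(w(0)=x,\,w(n)=y\big),\qquad \Ent_n:=-\sum_y p_n(o,y)\log p_n(o,y).
\]
The \emph{asymptotic entropy} of $\nu$ is $h(\nu):=\lim_n \Ent_n/n$. For the interlacement at level $u$, the law of $w$ given $w(0)=o$ is that of two-sided simple random walk, and $h(\nu)$ is the Avez entropy of $G$.

Let $\mathcal C:=\{0,1\}^{\N}$; every standard Borel space embeds in it. A \emph{decorated trajectory} is a sequence $(w(n),c_n)_{n\in\Z}$ with $w\in W$ and $c_n\in\mathcal C$. A \emph{decoration} of $\nu$ is a $\Gamma$-invariant measure on decorated trajectories modulo time shift that projects to $\nu$. We speak of a \emph{product decoration} when every trajectory receives an independent copy of one stationary sequence $(c_n)$. The labels of the interlacement are an example, with $c_n$ constant in $n$.

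\subsection{Factor of i.i.d.\ property}

On a graph, a random object is a \emph{factor of i.i.d.}\ (f.i.i.d.) if it has the law of a measurable $\Gamma$-equivariant function of i.i.d.\ variables indexed by $V$. If $\Gamma$ is a locally compact group with Haar measure $m$, the i.i.d.\ variables are replaced by the \emph{source}: a PPP $\xi$ on $\Gamma\times\R_+$ with intensity measure $m\times\mathrm{Leb}$, on which $\Gamma$ acts by left translation. Every Poisson process with i.i.d.\ marks on $\Gamma$, or on its quotient by a compact subgroup, is a factor of the source.

\subsection{Statements of results}

\begin{theorem}[Main result]\label{thm:main}
Let $\nu$ be an ergodic trajectory measure.
\begin{enumerate}[(i)]
\item If $h(\nu)>0$, then for every decoration $\hat\nu$ of $\nu$ the PPP with intensity measure $\hat\nu$ is a f.i.i.d. In particular, so is the PPP with intensity measure $\nu$.
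\item If $h(\nu)=0$, then $\nu$ has a product decoration whose PPP is not a f.i.i.d.
\end{enumerate}
\end{theorem}

In (i), the process seen along a single trajectory may be very far from a factor of i.i.d.\ on $\Z$. It may have factors of zero entropy, or be a $K$-process that is not Bernoulli. Such obstructions disappear once the trajectories spread out exponentially. By (ii), no slower spreading has this effect.

Recall that $G$ is \emph{Liouville} if its bounded harmonic functions are constant.

\begin{corollary}[A characterization of the Liouville property]\label{cor:liouville}
Let $G$ be any transient transitive graph, let $\Gamma=\mathrm{Aut}(G)$ and let $u>0$. Every product decoration of the random interlacement at level $u$ is a f.i.i.d.\ if and only if $G$ is not Liouville.
\end{corollary}

The decoration in Theorem \ref{thm:main}(ii) cannot be omitted in general, because the interlacement on $\Z^3$ has $h(\nu)=0$ and is a f.i.i.d.\ by \cite{BRR23}. It can be omitted for geodesics in negative curvature.

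\begin{theorem}[Poisson line processes]\label{thm:hyp}
Suppose that $G$ is Gromov hyperbolic and that the ergodic trajectory measure $\nu$ is carried by geodesics. The PPP with intensity measure $\nu$ is a f.i.i.d.\ if and only if $h(\nu)>0$.
\end{theorem}

For a free group acting on its tree, these measures are the ergodic oriented geodesic currents, and $h(\nu)$ is the Kolmogorov--Sinai entropy of the corresponding measure on reduced words.

Now let $\Gamma$ be a connected Lie group. We call a closed subgroup $H$ \emph{axial} if it contains an element $a$ such that $H/\langle a\rangle$ is compact and $\Ad(a)$ has an eigenvalue off the unit circle. The stabilizer of a geodesic in hyperbolic space is the basic example.

\begin{theorem}[Classification for homogeneous spaces]\label{thm:lie}
Let $\Gamma$ be a connected unimodular Lie group, $H$ a closed subgroup and $\nu$ a nonzero invariant Radon measure on $\Gamma/H$.
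\begin{enumerate}[(i)]
\item If $H$ is compact or axial, the PPP with intensity measure $\nu$ is a f.i.i.d.
\item Otherwise it is not a f.i.i.d. In fact, if $\X$ is any point process with intensity measure $\nu$, coupled with the source so that the law of $(\X,\xi)$ is $\Gamma$-invariant, then $\E[\X(A)\mid\xi]=\nu(A)$ for all Borel sets $A$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Applications to stochastic geometry]\label{cor:ipvt}
\leavevmode
\begin{enumerate}[(i)]
\item For $0\le k<d$, the invariant Poisson process of $k$-dimensional totally geodesic subspaces of $\mathbb H^d$ is a f.i.i.d.\ for $\Gamma=\mathrm{SO}^\circ(d,1)$ if and only if $k\le1$.
\item The ideal Poisson--Voronoi tessellation of a symmetric space of noncompact type is not a f.i.i.d.
\end{enumerate}
\end{corollary}

Here is the mechanism behind the positive results. We join independent pieces of length $T$ across gaps of length $\delta T$. Requiring the next piece to fit the past costs only $o(T)$ in information, whatever the memory of the process. The freedom to choose where that piece starts is worth about $h(\nu)\delta T$. There are therefore exponentially many candidates for the next piece, and almost every piece gets used. When $h(\nu)=0$, we construct a decoration for which the cost exceeds the gain at all scales.

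\subsection{Related literature}

\subsubsection{Factors of i.i.d.\ and interlacements}

The closest earlier work is \cite{BRR23}. From it we take the plan of constructing an infinite-length process as an almost sure limit of finite-length ones, joined across short gaps by an equivariant form of the soft local time method of \cite{PT15}. That plan in turn draws on \cite{B19} and \cite{SZ22}. The proof in \cite{BRR23} doubles the length at each step, and uses the Markov property and a heat kernel bound to make the errors summable. Neither is available here. We use a mutual information estimate instead, and join arbitrarily many pieces in one step, so that no rate of convergence is needed.

Interlacements were already known to characterize amenability \cite{TT13} and unimodularity \cite{BRR23}. Recent results on other models include the f.i.i.d.\ property of the free uniform spanning forest and the sharp threshold for the free Ising model on regular trees \cite{O26}. We do not address whether our factor maps can be made finitary.

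\subsubsection{Entropy}

The entropy criterion for the Liouville property is from \cite{D80,KV83}, and from \cite{KW02} for transitive graphs. For the entropy of Poisson suspensions of a single transformation, see \cite{JMRR10}. Theorems \ref{thm:hyp} and \ref{thm:lie}(ii) are in the spirit of the fact that nontrivial factors of i.i.d.\ over sofic groups have positive entropy \cite{K14,L26}. Our proofs of these obstructions are direct union bounds and do not use soficity. The proof of Theorem \ref{thm:main}(ii) propagates a matching from each scale to the next, a strategy familiar from non-Bernoulli examples such as \cite{K82}.

\subsubsection{Ideal Poisson--Voronoi tessellations}

These tessellations were introduced in \cite{BCP22,DCELU23,FMW23}, and are the main tool in the proof of fixed price one for higher rank semisimple groups \cite{FMW23}. They are limits in distribution of Poisson--Voronoi tessellations of vanishing intensity \cite{DCELU23,DK26}. Corollary \ref{cor:ipvt}(ii) shows that, unlike for interlacements, this limit cannot be realized within the class of factors of i.i.d.

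\section{Setup and notation}

Section \ref{sec:graphs} contains the facts about $h(\nu)$ that we need. Sections \ref{sec:groups} and \ref{sec:steps} set up a framework that covers graphs and Lie groups at once.

\subsection{Asymptotic entropy}\label{sec:graphs}

Let $P_x:=Q(\,\cdot\mid w(0)=x)$. Shift invariance of $Q$ makes each $p_n$ doubly stochastic. By the mass transport principle \cite[Chapter 8]{LP16}, the shift preserves $P_o$ on the $\sigma$-algebra of $\Gamma$-invariant events, and it is ergodic there if $\nu$ is ergodic. In particular $\Ent_n$ is subadditive, so $h(\nu)$ exists and $\Ent_n\ge nh(\nu)$. We write
\[
\Ent^*_n:=1+\max_{i\le n}\Ent_i,
\]
and $\ball(x,r)$ for balls in $G$. The number of visits to $x$ in a PPP with intensity measure $\nu$ is denoted by $\ell(x)$.

\begin{lemma}[Exponential spreading]\label{lem:spread}
If $\nu$ is ergodic and $h=h(\nu)>0$, then $P_o\big(p_n(o,w(n))\le e^{-hn/2}\big)\to1$.
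\end{lemma}

\begin{proof}
Given $\veps>0$, take $M$ with $\Ent_M\le(h+\veps)M$. By the ergodic theorem, with probability tending to one,
\[
\sum_{0\le i\le n-M}-\log p_M(w(i),w(i+M))\le(h+2\veps)Mn.
\]
Then the sum over some residue class modulo $M$ is at most $(h+2\veps)n$. Given the class and the first vertex $w(i)$ in it, at most $e^{(h+2\veps)n}$ sequences of vertices satisfy this bound. So, with probability tending to one, $w(n)$ lies in a deterministic set of size $O(e^{(h+2\veps)n})$.

Let $\pi_n$ be the probability that $w(n)$ lies in $\{y:p_n(o,y)>e^{-hn/2}\}$, a set of size at most $e^{hn/2}$. Since $\log|\ball(o,n)|=O(n)$,
\[
hn\le\Ent_n\le\pi_n hn/2+(1-\pi_n)(h+2\veps)n+o(n).
\]
Hence $\limsup\pi_n\le4\veps/h$.
\end{proof}

\subsection{Groups and auxiliary randomness}\label{sec:groups}

Let $\Gamma$ be a unimodular, locally compact, second countable group, generated by a compact symmetric neighbourhood $B$ of the identity $e$. Write $|g|$ for the word length and $\dd(x,y):=|x^{-1}y|$. The volume $m(B^n)$ grows at most exponentially. The \emph{intensity} of an invariant point process on a space $\Gamma\times A$ is the mean number of points in $D\times A$ divided by $m(D)$.

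We use two standard operations, both of which are factor maps. First, the source splits into countably many independent copies, and yields every PPP with intensity measure $m\times\mu$, for $\mu$ a $\sigma$-finite measure on a standard Borel space. Second, an independent source can attach i.i.d.\ marks to the points of a process of finite intensity. Indeed, each occupied position $x$ can read its marks from the source over $xB$ intersected with its open Voronoi cell, taken in a continuous proper left-invariant metric.

In the graph setting we give the stabilizer $\Gamma_o$ measure one. The source is then a factor of i.i.d.\ variables on $V$. To see this, enumerate $V$ as $y_1,y_2,\dots$ and take i.i.d.\ uniform variables $U_y$. As in \cite[Lemma 3.2]{BRR23}, let $g_x$ minimize $(U_{gy_i})_{i\ge1}$ lexicographically among the $g\in\Gamma$ with $go=x$. For each $x$, translate an independent PPP on $\Gamma_o\times\R_+$ by $g_x$, and take the union.

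\subsection{Step sequences}\label{sec:steps}

A \emph{step sequence} is a stationary sequence $\sigma_n=(s_n,c_n)\in B\times\mathcal C$, $n\in\Z$, not necessarily ergodic. Define $S_n$ for $n\in\Z$ by $S_0=e$ and $S_{n+1}=S_ns_n$.

\begin{definition}[Spreading step sequence]
A step sequence is \emph{spreading} if:
\begin{enumerate}
\item[(S1)] the conditional law of $s_0$ given $(\sigma_n)_{n<0}$ has a density with respect to $m$, bounded by a constant;
\item[(S2)] for some $\kappa_0>0$, the density $f_n$ of $S_n$ satisfies $\prob(f_n(S_n)\le e^{-\kappa_0n})\to1$.
\end{enumerate}
\end{definition}

\begin{lemma}[Positive speed]\label{lem:speed}
For a spreading sequence, $\liminf_{|n|\to\infty}|S_n|/|n|>0$ almost surely.
\end{lemma}

\begin{proof}
For small $\delta>0$ we have $\prob(|S_n|\le\delta n)\le o(1)+e^{-\kappa_0n}m(B^{\lfloor\delta n\rfloor})\to0$. The variable $|S_{-n}|$ has the same law as $|S_n|$. Both $|S_n|/n$ and $|S_{-n}|/n$ converge almost surely by Kingman's theorem, so their limits are at least $\delta$.
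\end{proof}

A \emph{trajectory} is a pair $(x,\sigma)$, and its position at time $n$ is $xS_n$. By unimodularity, the time shift $(x,\sigma)\mapsto(xs_0,(\sigma_{n+1})_n)$ preserves $Q:=u\cdot m\times\mathrm{Law}(\sigma)$. For a spreading sequence, almost every trajectory visits each compact set finitely often. So the shift has a Borel fundamental domain, and \eqref{eq:Q} defines a $\Gamma$-invariant measure $\nu$ on trajectories modulo shift. We call the PPP with this intensity measure the \emph{soup} of $\sigma$ at level $u$.

\section{Positive results follow from a gluing lemma}

We first derive Theorems \ref{thm:main}(i) and \ref{thm:lie}(i) from the next theorem. We then reduce that theorem to Lemma \ref{lem:glue}, which is proved in Section \ref{sec:glue}.

\begin{theorem}[Spreading soups]\label{thm:soup}
The soup of a spreading step sequence is a factor of the source at every level $u>0$.
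\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $B:=\{g\in\Gamma:go\in\ball(o,1)\}$. Take $(w,c)$ according to the measure associated with $\hat\nu$ by \eqref{eq:Q}. Given $(w,c)$, choose $g_n$ uniformly from $\{g:go=w(n)\}$, independently for $n\in\Z$, and put $\sigma_n:=(g_n^{-1}g_{n+1},c_n)$. The resulting measure on pairs $(g_0,\sigma)$ is $\Gamma$-invariant, so it has the form $u\cdot m\times\mathrm{Law}(\sigma)$. It is also shift-invariant, so $\sigma$ is stationary by unimodularity.

Given $w$, $c$ and $(g_n)_{n\le0}$, the step $s_0$ is uniform on a coset of $\Gamma_o$. This gives (S1). Since $f_n(g)=p_n(o,go)$, Lemma \ref{lem:spread} gives (S2). The equivariant map $(x,\sigma)\mapsto(xS_no,c_n)_n$ sends the soup of $\sigma$ to a PPP with intensity measure $\hat\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}(i)]
If $H$ is compact, project a PPP from $\Gamma$ to $\Gamma/H$. Suppose that $H$ is axial, with $a$ as in the definition. Let $U_n$ be i.i.d.\ and uniform on a compact neighbourhood $O$ of $e$. Put $s_n:=U_n^{-1}aU_{n+1}$, and let $c_n$ be a Borel encoding of $U_n$. Condition (S1) is clear.

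We have $S_n=U_0^{-1}a^nU_n$, so $f_n(y)=m\{v\in O:a^{-n}vy\in O\}/m(O)^2$. Multiplying this set on the right by the inverse of one of its elements gives
\begin{equation}\label{eq:bowen}
m(O)^2f_n(y)\le m\{v\in OO^{-1}:a^{-n}va^n\in OO^{-1}\}.
\end{equation}
As $|\det\Ad(a)|=1$, the map $\Ad(a^{-1})$ has a complex eigenvector $Y$ whose eigenvalue satisfies $|\zeta|>1$. Since $\Ad$ fixes the centre of the Lie algebra, $\mathrm{ad}\,Y\ne0$. Thus $\zeta$ is an eigenvalue of $M\mapsto\Ad(a)^{-1}M\Ad(a)$ on the complex span of $\Ad(\Gamma)$, a space that contains $\mathrm{ad}\,Y$. An eigenvector of the dual map gives a real-analytic function $\chi\not\equiv0$ on $\Gamma$ with $\chi(a^{-1}va)=\zeta\chi(v)$.

On the set in \eqref{eq:bowen} we therefore have $|\chi|\le C|\zeta|^{-n}$. An analytic function $\chi\not\equiv0$ vanishes to finite order at every point, so within a compact set $m\{|\chi|\le t\}=O(t^\alpha)$ for some $\alpha>0$. This proves (S2).

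The map $(x,\sigma)\mapsto xU_0^{-1}\langle a\rangle$ is equivariant and shift-invariant. For $f\in C_c(\Gamma)$, \eqref{eq:Q} shows that $\sum_nf(xU_0^{-1}a^n)$ has integral $u\int f\,\dd m$ against the intensity measure of the soup. The image of the soup is thus a PPP on $\Gamma/\langle a\rangle$ with a nonzero invariant Radon intensity measure. The projection to $\Gamma/H$ is proper, so the same holds on $\Gamma/H$. Varying $u$ gives all such measures.
\end{proof}

We turn to Theorem \ref{thm:soup}. Let $\sigma^k_n$ be $\sigma_n$ with $c_n$ cut to its first $k$ digits, and put
\[
W_{T,k}:=\Gamma\times(B\times\{0,1\}^k)^T,\qquad \mu_{T,k}:=m\times\mathrm{Law}(\sigma^k_0,\dots,\sigma^k_{T-1}).
\]
Elements of $W_{T,k}$ are called \emph{pieces}. A \emph{$(T,k)$-soup} is a PPP on $W_{T,k}$ with intensity measure $(u/T)\mu_{T,k}$. For a soup $\X$ of pieces or of infinite trajectories, let $V_r(\X)$ be the point process on $W_{r,r}$ of all its \emph{windows} $(xS_n,\sigma^r_n,\dots,\sigma^r_{n+r-1})$. Its intensity is at most $u$.

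\begin{lemma}[Gluing]\label{lem:glue}
Let $k\ge1$ and $\veps>0$. For every sufficiently large $T$ there are arbitrarily large $T'$ with the following property. From a $(T,k)$-soup $\X$ and an independent source, a factor map produces a $(T',k)$-soup $\X'$ such that $|V_r(\X)-V_r(\X')|$ has intensity at most $\veps$ for all $r\le k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:soup}]
We construct $(T_n,n)$-soups $\X^n$, jointly a factor of the source, where $T_n\ge n$ is large enough for Lemma \ref{lem:glue} with $k=n$ and $\veps=2^{-n}$. Given $\X^n$, the lemma produces a $(T_{n+1},n)$-soup. Sampling the next digit of the decorations from its conditional law, independently for each piece, gives $\X^{n+1}$.

Fix $r$ and a compact set $D\subset\Gamma$. By Borel--Cantelli, the windows in $V_r(\X^n)$ that start in $D$ eventually stop changing. The limits $V_r^\infty$ are jointly a factor of the source.

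Let $\X$ be the infinite soup. It is a measurable equivariant function of $(V_r(\X))_{r\ge1}$, because these processes give all finite-dimensional projections of the point measure of its parametrized trajectories. So it suffices to show that $(V^\infty_r)_r$ and $(V_r(\X))_r$ have the same law.

Cut each trajectory of $\X$ into pieces of length $T=T_n$, with an independent uniform phase, and keep $n$ digits of the decorations. The pieces have intensity measure $(u/T)\mu_{T,n}$. From each trajectory that visits $D$ retain only the first piece that visits $D$. The retained pieces form a PPP, whose intensity measure is dominated by that of the pieces of $\X^n$ visiting $D$. The difference has mass
\[
\int_{\{\text{visits }D\}}(\E N_T-1)\,\dd\nu,
\]
where $N_T$ counts the pieces of a trajectory that visit $D$. This tends to zero by dominated convergence: $N_T$ is at most the number of visits to $D$, whose integral is $u\,m(D)$. Moreover, for fixed $r_0$, with probability tending to one every window of $\X$ of length at most $r_0$ that starts in $D$ lies in a retained piece. Hence $(V_r(\X^n))_{r\le r_0}$ converges to $(V_r(\X))_{r\le r_0}$ in total variation on $D$, as required.
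\end{proof}

\section{Gluing many pieces at once}\label{sec:glue}

This section proves Lemma \ref{lem:glue}. In Section \ref{sec:kernel} we show that the next piece has a very small conditional density given the past. We construct $\X'$ in Section \ref{sec:slt} and estimate the error in Section \ref{sec:error}.

The number $k$ is fixed, and we write $\sigma$, $W_T$, $\mu_T$ for $\sigma^k$, $W_{T,k}$, $\mu_{T,k}$. Fix $\delta\in(0,1)$ and put
\[
L:=\lceil\delta T\rceil,\qquad R:=L+T,\qquad T':=NR,
\]
where $N\ge1$ is arbitrary. All estimates will be uniform in $N$.

\subsection{The conditional density of the next piece}\label{sec:kernel}

A \emph{past} is a pair $p=(x,(\sigma_n)_{n<0})$, and $x$ is its \emph{position}. Let $\mu_-:=m\times\mathrm{Law}((\sigma_n)_{n<0})$. In a trajectory, the past is followed by the \emph{gap} $\sigma_{[0,L)}$ and then by the piece $b=(xS_L,\sigma_{[L,R)})\in W_T$.

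\begin{lemma}[The next piece is diffuse]\label{lem:kernel}
The conditional law of $b$ given $p$ has a $\Gamma$-invariant density $\kappa(p,b)$ with respect to $\mu_T$. It vanishes if $b$ starts at distance more than $L$ from the position of $p$. Moreover, $\prob(\kappa(p,b)>T^{-3})\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By (S1), the conditional law of $\sigma_0$ given $\sigma_{<0}$ has a bounded density with respect to a fixed finite measure. Hence the mutual information $I(\sigma_0;\sigma_{<0})$ is finite. The chain rule and stationarity give
\[
J_n:=I(\sigma_{[0,n)};\sigma_{<0})=\sum_{i=0}^{n-1}\Big(I(\sigma_0;\sigma_{<0})-I(\sigma_0;\sigma_{[-i,0)})\Big)=o(n),
\]
since the summands tend to zero.

The relative entropy of the law of $(\sigma_{<0},S_L,\sigma_{[L,R)})$ with respect to the product of its three marginals is
\[
I(S_L;\sigma_{<0})+I\big(\sigma_{[L,R)};(\sigma_{<0},S_L)\big)\le J_L+J_T.
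\]
So this law has a density $F$ with respect to that product, and $\E(\log F)_+\le J_L+J_T+1=o(T)$. We may take
\[
\kappa\big((x,\alpha),(y,\beta)\big):=F(\alpha,x^{-1}y,\beta)\,f_L(x^{-1}y).
\]
With probability tending to one, the first factor is at most $e^{\kappa_0L/2}$ by Markov's inequality, and the second is at most $e^{-\kappa_0L}$ by (S2).
\end{proof}

Shift invariance of $Q$ also gives
\begin{equation}\label{eq:doubly}
\int\kappa(p,b)\,\mu_-(\dd p)=1\qquad\text{for $\mu_T$-almost every }b.
\end{equation}

\subsection{Construction using the soft local time method}\label{sec:slt}

\begin{lemma}[{\cite[Proposition 4.1]{PT15}}]\label{lem:slt}
Let $\Pi$ be a PPP on $W_T\times\R_+$ with intensity measure $\mu_T\times\mathrm{Leb}$, and let $\kappa$ be a probability density with respect to $\mu_T$. Let $\eta$ be the least $t$ such that some point $(b,v)$ of $\Pi$ satisfies $v\le t\kappa(b)$. Almost surely this point is unique. The variables $\eta$ and $b$ are independent, with laws $\mathrm{EXP}(1)$ and $\kappa\,\dd\mu_T$. Given both, the other points form a PPP with the original intensity measure restricted to the region above the graph of $\eta\kappa$.
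\end{lemma}

Give the pieces of $\X$ independent uniform heights in $[0,u/T]$, and add an independent PPP above that height. This produces a PPP $\Pi$ as in Lemma \ref{lem:slt}. Independently, take a PPP of pasts with intensity measure $(u/T')\mu_-$, and call its points \emph{seeds}. Each seed will be served $N$ times.

The schedule runs in rounds. In each round, every seed that has been served fewer than $N$ times draws a fresh uniform number. It is served if it has the smallest number among such seeds whose original positions are within distance $2T'$ of its own. A seed has finitely many competitors, so almost surely it is eventually served $N$ times. The schedule is independent of $\Pi$.

We maintain a function $\Theta:W_T\to\R_+$, initially zero. To serve a seed whose current past is $p$, do the following.
\begin{enumerate}[(a)]
\item Find the least $\eta$ for which some point $(b,v)$ of $\Pi$ satisfies $\Theta(b)<v\le\Theta(b)+\eta\kappa(p,b)$. Call this point \emph{used}, and add $\eta\kappa(p,\cdot)$ to $\Theta$.
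\item Sample a gap from its conditional law given $p$ and $b$. Append the gap and $b$ to $p$, obtaining the new past.
\end{enumerate}
Seeds served in the same round have kernels with disjoint supports, so they do not interfere. The whole procedure is equivariant.

Apply Lemma \ref{lem:slt} on each of these supports and use induction on the rounds. After each round, conditionally on the history, the unused points form a PPP on the region above the graph of $\Theta$. In the next round the served seeds act independently. Each receives $R$ new steps with their correct conditional law given its own past, together with an independent $\mathrm{EXP}(1)$ variable $\eta$.

Consequently, given the seeds, their extensions are independent, each has the conditional law of $\sigma_{[0,T')}$ given its seed, and the variables $\eta$ are i.i.d.\ and independent of the extensions. By the marking theorem, the extensions form a $(T',k)$-soup. This is $\X'$.

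\subsection{Bound on the number of unused pieces}\label{sec:error}

Let $\Theta_\infty$ be the increasing limit of $\Theta$. Write $\langle\cdot\rangle$ for the $\mu_T$-average over the pieces $b$ that start in $B$, and let $U$ be the intensity of the pieces of $\X$ that are never used. Applying the conditional Poisson property after each round and passing to the limit, we obtain
\begin{equation}\label{eq:U}
U=\big\langle\E(u/T-\Theta_\infty(b))_+\big\rangle.
\end{equation}

For one seed, let $p_0,\dots,p_{N-1}$ be its successive pasts, $x_j$ their positions and $\eta_j$ the corresponding exponential variables. For each $j$, the pasts $p_j$ of all seeds have intensity measure $(u/T')\mu_-$. Thus \eqref{eq:doubly} gives $\E\Theta_\infty(b)=Nu/T'=u/R$.

Call $j$ \emph{regular} if $\dd(x_j,x_{j'})\le2L$ for at most $T$ indices $j'$. The probability that $j$ is not regular is at most $\prob(\#\{i\in\Z:|S_{iR}|\le2T\}>T)$, which tends to zero by Lemma \ref{lem:speed}. Let $\gamma_T\to0$ be the sum of this bound and the probability in Lemma \ref{lem:kernel}. Define
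\[
\Theta'(b):=\sum_{\text{seeds}}\ \sum_{j\text{ regular}}\eta_j\,\kappa(p_j,b)\,\ind[\kappa(p_j,b)\le T^{-3}]\le\Theta_\infty(b).
\]
Integrating $\kappa(p_j,\cdot)$ amounts to sampling a next piece. Since $m$ is right-invariant, we get
\[
\langle\E\Theta'(b)\rangle\ge(1-\gamma_T)\,u/R.
\]
For fixed $b$, the inner sum has at most $T$ nonzero terms, because the positions that contribute are within distance $2L$ of each other. So its mean over the $\eta_j$ is at most $T^{-2}$, and its second moment over the $\eta_j$ is at most $2T^{-2}$ times that mean. The variance formula for Poisson sums yields
\[
\mathrm{Var}\,\Theta'(b)\le2T^{-2}\,\E\Theta'(b)\le2uT^{-3}.
\]
Since $\E\Theta'(b)\le u/T$, it follows from \eqref{eq:U} that
\begin{equation}\label{eq:TU}
TU\le u-(1-\gamma_T)\frac{uT}{R}+\sqrt{2u/T}\le u\delta+o(1),\qquad T\to\infty.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
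Each used piece of $\X$ appears, at its original position, inside a piece of $\X'$. Hence $V_r(\X)$ and $V_r(\X')$ have a common part of intensity at least $(T-r)(u/T-U)$. Both have intensity at most $u$, so their difference has intensity at most $2uk/T+2TU$. Choose $\delta<\veps/(2u)$ and apply \eqref{eq:TU}.
\end{proof}

\section{A decoration that is not a factor of i.i.d.}

This section proves Theorem \ref{thm:main}(ii) and Corollary \ref{cor:liouville}. Assume that $h(\nu)=0$, so that $\Ent_n^*=o(n)$. The decoration is a hierarchy of error-correcting codes. We show that two invariantly coupled samples that nearly agree locally must share codewords at every scale. For a factor of i.i.d.\ this contradicts hypercontractivity.

\subsection{Construction of the decoration}

Let $\veps_j:=2^{-j}/100$ for $j\ge0$, and choose $\lambda_j\ge1$ with $\E[\ell(o);\,\ell(o)>\lambda_j]\le\veps_ju$. We recursively define lengths $n_j$, powers of two $q_j$, and $\Gamma$-invariant relations $D_j\subset V\times V$. Writing
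\[
d_j:=\#\{y:(o,y)\in D_j\},\qquad M_j:=\lambda_jd_j/\veps_j,
\]
we require that
\begin{equation}\label{eq:q}
\frac{\veps_j}{2}\log q_j\ge2+\frac{\Ent^*_{n_j}}{\veps_j}+\log(M_j+1).
\end{equation}
Start with $n_0=1$, with $D_0$ the diagonal, and with $q_0$ large enough for \eqref{eq:q}. Given level $j$ and an integer $K_j$, put $n_{j+1}:=K_jn_j$, $q_{j+1}:=2^{K_j}$ and
\begin{align*}
A_j&:=\{(x,y):p_i(x,y)\ge\exp(-M_j\Ent^*_{n_{j+1}})\text{ for some }0\le i\le n_{j+1}\},\\
D_{j+1}&:=\{(x,x'):(x,y)\in A_j,\ (y,y')\in D_j,\ (x',y')\in A_j\text{ for some }y,y'\}.
\end{align*}
As each $p_i$ is doubly stochastic, the in-degrees and out-degrees of $A_j$ are at most $(n_{j+1}+1)\exp(M_j\Ent^*_{n_{j+1}})$. Therefore $\log d_{j+1}=o(K_j)$ as $K_j\to\infty$. We fix $K_j\ge3$ so large that \eqref{eq:q} holds at level $j+1$, that $q_j$ divides $q_{j+1}$, and that
\begin{equation}\label{eq:K}
\lambda_{j+1}n_{j+1}2^{j+2}e^{-K_j}\le\veps_{j+1}u.
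\end{equation}
Markov's inequality gives
\begin{equation}\label{eq:stray}
P_o\big((o,w(i))\notin A_j\big)\le1/M_j,\qquad 0\le i\le n_{j+1}.
\end{equation}

Take a stationary nested sequence of partitions of $\Z$ into \emph{$j$-intervals} of length $n_j$. Each $(j+1)$-interval has $K_j$ children, numbered from $0$ to $K_j-1$. Almost surely every finite set lies in a single interval.

A \emph{code} is a family of maps $C_{j,i}:\{1,\dots,q_{j+1}\}\to\{1,\dots,q_j\}$, for $j\ge0$ and $0\le i<K_j$, each with fibres of equal size. Given a code and the partitions, assign a \emph{symbol} to every interval so that the $i$-th child of a $(j+1)$-interval with symbol $v$ has symbol $C_{j,i}(v)$. By Kolmogorov's theorem there is a unique law of such assignments under which every symbol is uniform. The law of the symbols above level $j$ does not involve the maps $C_{j,i}$.

Let $c_n$ record, for all $j$, the symbol of the $j$-interval containing $n$ and the position of $n$ in it. This sequence is stationary. Let $\X$ be the PPP with the corresponding product decoration.

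A \emph{$j$-block} is a trajectory together with one of its $j$-intervals. It has a starting vertex, a symbol and a parent $(j+1)$-block. The mean number of $j$-blocks with a given start and a given symbol is $u/(n_jq_j)$. A $j$-block starting at $y'$ is \emph{near} $y$ if $(y,y')\in D_j$. The vertex $y$ is \emph{$j$-crowded} if more than $M_j$ of the $j$-blocks of $\X$ are near it.

The \emph{grid} of a $(j+1)$-block is the sequence of the starts of its children. Let $\mathcal G_j(x)$ be the set of values of $(w(in_j))_{0\le i<K_j}$ that have $P_x$-probability at least $\exp(-K_j\Ent^*_{n_j}/\veps_j)$. This random sequence has entropy at most $K_j\Ent_{n_j}$, so
\begin{equation}\label{eq:grid}
|\mathcal G_j(x)|\le\exp(K_j\Ent^*_{n_j}/\veps_j),\qquad P_x\big((w(in_j))_i\notin\mathcal G_j(x)\big)\le\veps_j.
\end{equation}

\begin{definition}[Bad vertices]
A vertex $x$ is \emph{$j$-bad} if there are a symbol $v\le q_{j+1}$, a grid $(y_i)\in\mathcal G_j(x)$ and a set $I$ of at least $\veps_jK_j$ indices such that, for every $i\in I$,
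\begin{enumerate}[(a)]
\item $y_i$ is not $j$-crowded, and
\item some $j$-block of $\X$ near $y_i$ has symbol $C_{j,i}(v)$, although its parent does not have symbol $v$.
\end{enumerate}
\end{definition}

In words, at a bad vertex a noticeable part of a codeword can be assembled from fragments of other codewords.

\begin{lemma}[A good code exists]\label{lem:code}
There is a code for which $\prob(o\text{ is $j$-bad})\le2^{j+2}e^{-K_j}$ for all $j$.
\end{lemma}

\begin{proof}
Choose the maps $C_{j,i}$ independently and uniformly. Fix $j$, and condition on the trajectories, their partitions and their symbols of level $j+1$. These are independent of the maps $C_{j,i}$. The number of ways to choose $v$, the grid, the set $I$ and one block for each $i\in I$ is at most
\[
2^{K_j}\exp(K_j\Ent^*_{n_j}/\veps_j)\,(M_j+1)^{K_j}.
\]
Fix one choice. Suppose that the block chosen for $i$ is child number $\tau(i)$ of a parent with symbol $v_i\ne v$. Badness requires
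\[
C_{j,i}(v)=C_{j,\tau(i)}(v_i)\qquad\text{for all }i\in I.
\]
Discard one index from each cycle of $\tau$ of length at least two. At least $|I|/2$ indices remain. We can expose the maps in an order in which $C_{j,\tau(i)}$ precedes $C_{j,i}$ for every remaining $i$ with $\tau(i)\ne i$. When $C_{j,i}$ is exposed, the equation for a remaining $i$ holds with conditional probability at most $1/q_j$. This is also true when $\tau(i)=i$, because $v_i\ne v$.

So each choice succeeds with probability at most $q_j^{-\veps_jK_j/2}$. By \eqref{eq:q}, the probability that $o$ is $j$-bad, averaged over codes, is at most $e^{-K_j}$. Markov's inequality and $\sum_j2^{-j-2}<1$ finish the proof.
\end{proof}

\subsection{Propagation of agreement}

Fix a code as in Lemma \ref{lem:code}, and let $(\X,\X')$ be any $\Gamma$-invariant coupling of two copies of the decorated PPP. The \emph{fraction} of $j$-blocks with an invariantly defined property is $n_j/u$ times the mean number of such blocks that start at $o$. By mass transport, it equals the average over $(j+1)$-blocks of the proportion of their children with that property.

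The number of $j$-blocks starting at $o$ is at most the number of visits to $o$, and given the trajectories its mean is that number divided by $n_j$. Splitting according to whether there are more than $\lambda_j$ visits, we find that for every equivariantly defined set $Y\subset V$,
\begin{equation}\label{eq:frac}
\text{the fraction of $j$-blocks of $\X'$ that start in $Y$ is at most }\ \veps_j+\frac{\lambda_jn_j}{u}\prob(o\in Y).
\end{equation}

A $j$-block of $\X'$ is \emph{matched} if some $j$-block of $\X$ near its start has the same symbol. Let $\beta_j$ be the fraction of unmatched $j$-blocks of $\X'$.

\begin{lemma}[From one scale to the next]\label{lem:prop}
We have $\beta_{j+1}\le\beta_j+7\veps_j$.
\end{lemma}

\begin{proof}
Call a $j$-block \emph{stray} if $(x,y)\notin A_j$, where $y$ is its start and $x$ is the start of its parent. By \eqref{eq:stray}, stray blocks have fraction at most $1/M_j\le\veps_j$.

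Let $Y$ consist of the vertices that are $j$-crowded or have a stray $j$-block of $\X$ near them. Each of these two events has probability at most $ud_j/(n_jM_j)=\veps_ju/(\lambda_jn_j)$ at $o$. Call a $j$-block of $\X'$ \emph{useful} if it is matched, is not stray and starts outside $Y$. By \eqref{eq:frac}, the blocks that are not useful have fraction at most $\beta_j+4\veps_j$.

Exclude the following $(j+1)$-blocks of $\X'$.
\begin{itemize}
\item Those with fewer than $\veps_jK_j$ useful children. Their fraction $f$ satisfies $(1-\veps_j)f\le\beta_j+4\veps_j$, so $f\le\beta_j+5\veps_j$.
\item Those that start at some $x$ and have a grid outside $\mathcal G_j(x)$. Their fraction is at most $\veps_j$ by \eqref{eq:grid}.
\item Those that start at a $j$-bad vertex. Their fraction is at most $2\veps_{j+1}=\veps_j$ by \eqref{eq:frac}, \eqref{eq:K} and Lemma \ref{lem:code}.
\end{itemize}
Consider a remaining block, with start $x$ and symbol $v$. Since $x$ is not $j$-bad, one of its useful children is matched by a block whose parent has symbol $v$. Let $x'$ be the start of that parent. Neither of the two children is stray, so $(x,x')\in D_{j+1}$. Thus the remaining block is matched.
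\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose that $\X=\Phi(Z)$ for an equivariant $\Phi$. We may take $Z=(Z_x)_{x\in V}$ to be i.i.d.\ standard Gaussian. Let $\tilde Z$ be an independent copy, and for $\rho\in(0,1)$ put
\[
Z':=\rho Z+\sqrt{1-\rho^2}\,\tilde Z,\qquad\X':=\Phi(Z').
\]
For integrable $F$ we have $\E|F(Z)-F(Z')|\to0$ as $\rho\to1$. Apply this to the numbers of $0$-blocks at $o$ with each symbol, and fix $\rho$ so that $\beta_0\le1/4$. Lemma \ref{lem:prop} then gives $\beta_j\le1/2$ for all $j$.

Gaussian hypercontractivity \cite{N73} implies, for all measurable sets $\mathcal A$ and $\mathcal A'$,
\[
\prob(Z\in\mathcal A,\,Z'\in\mathcal A')\le\big(\prob(Z\in\mathcal A)\,\prob(Z\in\mathcal A')\big)^{1/(1+\rho)}.
\]
Put $\alpha:=2/(1+\rho)-1>0$. Summing over the symbol and over the start of the matching block, we see that a matched $j$-block starts at $o$ with probability at most $d_jq_j(u/(n_jq_j))^{1+\alpha}$. By \eqref{eq:frac} and \eqref{eq:q},
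\[
1-\beta_j\le\veps_j+\lambda_jd_j\,u^\alpha q_j^{-\alpha}\le\veps_j+u^\alpha q_j^{\veps_j/2-\alpha}\longrightarrow0.
\]
This contradicts $\beta_j\le1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
A transitive graph is Liouville if and only if simple random walk on it has zero asymptotic entropy \cite{KW02}. If $G$ is unimodular, the interlacement measure is ergodic, since the walk lifts to i.i.d.\ steps in $\Gamma$. So Theorem \ref{thm:main} applies.

If $G$ is not unimodular, it is nonamenable \cite[Proposition 8.14]{LP16}. Then $\sup_yp_n(o,y)$ decays exponentially and $G$ is not Liouville. By \cite[Proposition 1.3 and Claim 1.2]{BRR23}, the interlacement is in this case the projection of a f.i.i.d.\ Poisson process on $W$. Each of its trajectories can draw its decoration from independent variables at the vertex $w(0)$.
\end{proof}

\section{Obstructions for geodesics and cosets}

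The remaining negative results rest on one observation. A local function of i.i.d.\ variables obeys the law of large numbers simultaneously along $e^{o(n)}$ well separated sets of size $n$. Hence it cannot single out any of them.

\subsection{Geodesics}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The case $h(\nu)>0$ is covered by Theorem \ref{thm:main}(i). Suppose that $h(\nu)=0$ and that the PPP $\X$ is a f.i.i.d. By hyperbolicity there is $R$ such that geodesics with the same endpoints are within distance $R$ at equal times. Let $\phi_x$ be the indicator that no trajectory visits $\ball(x,R)$, and let $\theta:=\E\phi_o>0$. Let $\psi_x$ be the conditional expectation of $\phi_x$ given the i.i.d.\ variables in $\ball(x,r)$. Put
\[
\Delta(x):=\sum_{y\in\ball(x,R)}|\psi_y-\phi_y|.
\]
By martingale and dominated convergence we can fix $r$ so that $\E[\ell(o)\Delta(o)]\le\theta u/4$.

The set $Y_n:=\{y:p_n(o,y)\ge\exp(-\sqrt{n\Ent_n^*})\}$ has size $e^{o(n)}$, and $P_o(w(n)\in Y_n)\to1$ by Markov's inequality. For each $y\in Y_n$ fix a geodesic $\gamma_y$ from $o$ to $y$; it has length $n$. The variables $\psi_{\gamma_y(i)}$ are independent along each residue class modulo $2r+1$. By Hoeffding's inequality, the event
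\[
\mathcal E_n:=\Big\{\frac1n\sum_{i<n}\psi_{\gamma_y(i)}\ge\frac\theta2\text{ for all }y\in Y_n\Big\}
\]
has probability tending to one.

Let $w$ be a parametrized trajectory of $\X$ with $w(0)=o$ and $w(n)=y\in Y_n$. Then $\phi$ vanishes along $\gamma_y$, so on $\mathcal E_n$ we have $\frac1n\sum_{i<n}\Delta(w(i))\ge\theta/2$. Summing over $w$ and using mass transport,
\[
\frac{\theta u}4\ge\E\sum_{w:\,w(0)=o}\frac1n\sum_{i<n}\Delta(w(i))\ge\frac\theta2\Big(uP_o(w(n)\in Y_n)-\E[\ell(o);\mathcal E_n^c]\Big).
\]
The right side tends to $\theta u/2$, a contradiction.
\end{proof}

\subsection{Cosets}

Let $\Gamma$, $H$ and $\nu$ be as in Theorem \ref{thm:lie}. The existence of $\nu$ means that $H$ is unimodular. Define the subadditive function
\[
\Lambda(g):=\log\max\big(\|\Ad(g)\|,\|\Ad(g)^{-1}\|\big).
\]
Given a compact symmetric set $C\subset\Gamma$, we call $F\subset H$ \emph{$C$-separated} if $t^{-1}t'\notin C$ for all distinct $t,t'\in F$.

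\begin{lemma}[Large sets of small distortion]\label{lem:sets}
Suppose that $H$ is neither compact nor axial. For every $C$ there are finite $C$-separated sets $F_n\subset H$ with $|F_n|\to\infty$ and $\max_{F_n}\Lambda=o(|F_n|)$.
\end{lemma}

\begin{proof}
If some sublevel set of $\Lambda$ in $H$ is noncompact, choose the $F_n$ inside it. Otherwise $\mathcal L:=\Ad(H)$ is a closed noncompact linear group.

We claim that some element of $\mathcal L$ has unbounded powers. Suppose not. Then the identity component $\mathcal L^\circ$ contains no closed copy of $\R$, so it is compact by the Cartan--Malcev--Iwasawa theorem. The discrete group $\mathcal L/\mathcal L^\circ$ is a torsion group. It is linear by Chevalley's theorem on quotients, since compact linear groups are algebraic. By Schur's theorem it is locally finite. Thus $\mathcal L$ is a directed union of compact subgroups. Choose one whose space of invariant quadratic forms has least dimension. All these forms are then $\mathcal L$-invariant, and one is positive definite. So $\mathcal L$ is compact, a contradiction.

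Take $a\in H$ such that $\Ad(a)$ has unbounded powers. If all its eigenvalues lie on the unit circle, then $\Lambda(a^n)\to\infty$ and $\Lambda(a^n)=O(\log n)$. For a large fixed $N$, the sets $F_n=\{a^{Nj}:1\le j\le n\}$ work.

Otherwise there is $c>0$ such that $\Lambda(t^{-1}a^jt)\ge c|j|$ for all $t$ and $j$. Fix $N$ with $cN>\max_C\Lambda$. Since $H$ is not axial, $\langle a\rangle$ is not cocompact in $H$. So for every $k$ there are $t_1,\dots,t_k\in H$ with $t_i^{-1}\langle a\rangle t_{i'}\cap C=\emptyset$ whenever $i\ne i'$. The set $\{a^{Nj}t_i:1\le j\le n,\ 1\le i\le k\}$ is $C$-separated and has $kn$ elements. On it, $\Lambda\le nN\Lambda(a)+\max_i\Lambda(t_i)$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}(ii)]
For $z=gH$, let $m_z$ be the image of Haar measure on $H$ under $t\mapsto gt$, and put $\mu:=\sum_{z\in\X}m_z$. By Weil's formula, $\E\mu=u\cdot m$ for some $u>0$. Joint invariance of $(\X,\xi)$ gives a probability measure $\prob_0$, the Palm law of the source, such that
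\begin{equation}\label{eq:palm}
\E\int f(g,g^{-1}\xi)\,\mu(\dd g)=u\int\E_0f(g,\xi)\,m(\dd g)\qquad\text{for all }f\ge0.
\end{equation}
Both $\mu$ and $m$ are invariant under right multiplication by $H$, so $\prob_0$ is $H$-invariant. We show that it equals the law of $\xi$.

Consider test functions $\phi(\xi)=\int\chi(g)\phi_0(g^{-1}\xi)\,m(\dd g)$, where $\chi\in C_c(\Gamma)$ and $\phi_0(\xi)=\exp(-\int f\,\dd\xi)$ for a nonnegative $f\in C_c(\Gamma\times\R_+)$. Their expectations determine a law, as one sees by letting $\chi$ be an approximate identity. Each $\phi$ is bounded and depends only on the part of $\xi$ over a compact set $C_0$. Also $\phi(g^{-1}\xi)\to\phi(\xi)$ as $g\to e$, uniformly in $\xi$.

Take $F_n$ from Lemma \ref{lem:sets} with $C=C_0C_0^{-1}$. Let $O$ be a compact neighbourhood of $e$, and put
\[
\Delta_n:=\sup_{g\in O}\Big|\frac1{|F_n|}\sum_{t\in F_n}\phi\big((gt)^{-1}\xi\big)-\E\phi\Big|.
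\]
Write $\Lambda_n:=\max_{F_n}\Lambda$ and fix $\delta>0$. There is a set of $O(e^{\Lambda_n\dim\Gamma})=e^{o(|F_n|)}$ points $g_i$ such that every $g\in O$ equals $g_i\exp Y$ for some $i$ and some $\|Y\|\le\delta e^{-\Lambda_n}$. For $t\in F_n$ we then have
\[
gt=g_it\exp(\Ad(t^{-1})Y),\qquad\|\Ad(t^{-1})Y\|\le\delta.
\]
So replacing $g$ by $g_i$ changes the average by an amount that tends to zero with $\delta$, uniformly in $n$ and $\xi$. For each $g_i$ the summands are i.i.d., because the sets $g_itC_0$ are disjoint. Hoeffding's inequality and a union bound show that $\Delta_n\to0$ in probability. By \eqref{eq:palm} and the $H$-invariance of $\prob_0$,
\[
u\,m(O)\,|\E_0\phi-\E\phi|\le\E[\mu(O)\Delta_n]\longrightarrow0.
\]

Thus $\prob_0$ is the law of $\xi$. For bounded measurable $\psi\ge0$ and $f\in C_c(\Gamma)$, \eqref{eq:palm} now gives $\E[\psi(\xi)\int f\,\dd\mu]=\E\psi(\xi)\cdot\E\int f\,\dd\mu$. Every function in $C_c(\Gamma/H)$ has the form $z\mapsto\int f\,\dd m_z$. Hence $\E[\psi(\xi)\X(A)]=\E\psi(\xi)\,\nu(A)$ for all Borel $A$, which is the stated identity. If $\X$ were a function of $\xi$, it would follow that $\X(A)=\nu(A)$ almost surely, and this is false for a PPP.
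\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ipvt}]
An axial group contains no $t$ for which $\Ad(t)$ is a nontrivial unipotent. Indeed, write $H=\langle a\rangle C$ with $C$ compact. Since $\Lambda(t^i)=O(\log i)$, the elements $t,\dots,t^n$ would lie in $O(\log n)$ sets of the form $a^jC$. Since $\Lambda(t^i)\to\infty$, each such set contains only boundedly many of them, a contradiction.

(i) The stabilizer of a $k$-dimensional subspace is compact for $k=0$ and axial for $k=1$. For $k\ge2$ it contains a nontrivial unipotent. Apply Theorem \ref{thm:lie}.

(ii) Let $\mathbb M$ be the symmetric space, $o\in\mathbb M$ a base point and $\Gamma$ the identity component of its isometry group. We recall the description from \cite{FMW23}; see also \cite{DCELU23,DK26}. Let $H$ be the kernel of the modular function of a minimal parabolic subgroup, and let $\X$ be an invariant PPP on $\Gamma/H$ with intensity measure $\nu$. Each $z\in\Gamma/H$ determines, equivariantly, a $1$-Lipschitz function $b_z$ on $\mathbb M$. There are positive constants $C$ and $c$ with $\nu\{z:b_z(o)\le s\}=Ce^{cs}$. The cells of the tessellation are the sets
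\[
\{x\in\mathbb M:b_z(x)\le b_{z'}(x)\text{ for all }z'\in\X\},\qquad z\in\X.
\]
The group $H$ contains nontrivial unipotents, so it is neither compact nor axial.

Suppose that the tessellation is a factor of the source. Couple $\X$ and $\xi$ so that they produce the same tessellation and are conditionally independent given it. This coupling is invariant. Let $\mathcal E_r$ be the event that the ball of radius $r$ about $o$ lies in one cell. It is determined by $\xi$. Theorem \ref{thm:lie}(ii) and the Mecke equation give
\[
\prob(\X+\delta_z\in\mathcal E_r)=\prob(\X\in\mathcal E_r)\qquad\text{for $\nu$-almost every }z.
\]
The left side is at least the probability that $b_{z'}(o)>b_z(o)+2r$ for all $z'\in\X$, which tends to one as $b_z(o)\to-\infty$. So $\prob(\X\in\mathcal E_r)=1$ for all $r$.

Only finitely many cells contain $o$. Hence, almost surely, the points of $\X$ whose cell is all of $\mathbb M$ form a finite nonempty set. The law of a uniformly chosen element of this set is an invariant probability measure on $\Gamma/H$. This is impossible, because $\nu$ is infinite and the invariant Radon measure is unique up to scaling.
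\end{proof}

\end{document}
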